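\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\wti}{\widetilde}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Inverse Spectral Problem for the Damped String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two spectra determine both the density and the damping of a string when these are merely bounded measurable functions, with the density bounded away from zero. For nonnegative, nonzero damping, the trace formulas of Gesztesy and Holden are therefore a complete set of invariants. More generally, we extend Krein's uniqueness theorem to damped strings whose coefficients are finite measures, provided the first trace formula holds and the eigenvalues satisfy $\sum_{|\lambda_j|\le r}|\Re\lambda_j|=o(r\log r)$. Explicit isospectral strings show that the trace formula cannot be dropped and that $o$ cannot be replaced by $O$. The proof rests on subharmonic functions and needs neither asymptotics of solutions nor de Branges spaces.
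\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our subject is the inverse spectral problem for the damped string,
\begin{equation}\label{1.1}
\rho(x)^2u_{tt}(x,t)-u_{xx}(x,t)+\alpha(x)u_t(x,t)=0,\quad (x,t)\in(0,1)\times[0,\infty),
\end{equation}
where, to begin with,
\begin{equation}\label{1.2}
\rho>0,\quad \rho,\rho^{-1}\in L^\infty((0,1)),\quad \alpha\in L^\infty((0,1))\text{ real-valued}.
\end{equation}
Solutions of the form $u=e^{\lambda t}v(x)$ are governed by the quadratic pencil
\begin{equation}\label{1.3}
-v''+\lambda\alpha v+\lambda^2\rho^2v=0.
\end{equation}
We write $\Sigma_D$ and $\Sigma_N$ for its eigenvalues, repeated according to multiplicity, under the boundary conditions $v(0)=v(1)=0$ and $v'(0)=v(1)=0$, respectively.

The starting point of this work is the paper \cite{GH11} of Gesztesy and Holden. Answering a question of Cox, they derived under \eqref{1.2} an infinite sequence of trace formulas for such spectra. In our normalization (their spectral parameter is $i\lambda$), these formulas identify the sums $\sum_j\Re(\lambda_j^{-2m-1})$, $m\in\bbN_0$, up to sign, with traces $t_{2m}$ built from $\rho$ and $\alpha$. The first one reads
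\begin{equation}\label{1.4}
\sum_{\lambda_j\in\Sigma_D}\Re(1/\lambda_j)=-\int_0^1x(1-x)\alpha(x)\,dx.
\end{equation}
We address the converse question: Do the spectra, or the trace formulas, determine the string?

For $\alpha=0$ the answer is a classical theorem of Krein \cite{Kr52}, \cite{KK74}, \cite{DM76}: Two spectra determine the mass distribution, which may be an arbitrary finite measure. In this generality, uniqueness is obtained from de Branges' ordering theorem for Hilbert spaces of entire functions \cite[Theorem 35]{dB68}. Eckhardt and Kostenko \cite{EK16} extended this theory to pencils \eqref{1.3} with purely imaginary $\alpha$, a problem which is still self-adjoint.

For real damping, three kinds of results are available. Arov \cite{Ar75} and Krein and Nudelman \cite{KN79} treated strings damped at one endpoint only. Boyko and Pivovarchik \cite{BP15} recovered finitely many point masses and their dampers from two spectra. Finally, distributed damping has been studied for densities which are constant or regular enough for a Liouville transformation; see \cite{BG21}, \cite{BY12}, \cite{HP12}, \cite{Pi99}, \cite{Pr12}, \cite{Ya90}. For $\rho\equiv1$, Borisov and Freitas \cite{BF09} and Cox and Embree \cite{CE11} identified constant and even dampings from one spectrum, and Bao, Xu, and Zhai \cite{BXZ20} inverted trace formulas numerically. We know of no earlier uniqueness theorem for distributed damping that covers even all continuous densities. Both standard tools are missing in that case: There is no Liouville normal form, and there is no positive spectral measure.

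We show in Corollaries \ref{c4.2} and \ref{c4.3} that under \eqref{1.2} alone,
\begin{equation}\label{1.5}
\text{$\Sigma_D$ and $\Sigma_N$ determine $\rho$ and $\alpha$ a.e.,}
\end{equation}
and that for $\alpha\ge0$, $\alpha\neq0$, so do the two corresponding sequences of traces $t_{2m}$.

These are consequences of our main result, Theorem \ref{t4.1}, in which $\rho^2dx$ and $\alpha\,dx$ are replaced by finite measures $M\ge0$ and $A\ge-\gamma M$, for some $\gamma\ge 0$. It states that $\Sigma_D$ and $\Sigma_N$ determine $M$ and $A$ among all strings satisfying
\begin{align}
&\sum_{\lambda_j\in\Sigma_D}\Re(1/\lambda_j)=-\int_{(0,1)}x(1-x)\,dA(x),\label{1.6}\\
&\sum_{\lambda_j\in\Sigma_D,\ |\lambda_j|\le r}|\Re\lambda_j|=o(r\log r)\quad\text{as }r\to\infty.\label{1.7}
\end{align}
Both conditions hold whenever $|A|\le\gamma M$, however singular $M$ may be. In particular, Krein's uniqueness theorem for finite strings is the case $A=0$. They also hold if $M\ge\rho_0^2\,dx$ and every point damper has strength less than $2\rho_0$ (Theorem \ref{t3.4}).

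Unlike Krein's theorem, uniqueness fails without some such restriction, and ours is sharp in several respects. The uniformly damped string and the string with a single point damper given by
\begin{equation}\label{1.8}
(M,A)=(x^2dx,\;4\,dx),\qquad(\wti M,\wti A)=\big(81x^2\mathbf 1_{(0,1/3)}\,dx,\;3\delta_{1/3}\big)
\end{equation}
have the same two spectra. They satisfy \eqref{1.6}, and \eqref{1.7} with $O$ in place of $o$ (Theorem \ref{t5.1}). Without \eqref{1.6} there are infinite-dimensional isospectral families, and these also show that the constant $2\rho_0$ is optimal (Theorem \ref{t5.2}).

As in Bennewitz's proof of the Borg--Marchenko theorem \cite{Be01}, we form an entire function from the solutions of two strings and show that it vanishes. The usual Phragm\'en--Lindel\"of argument is not available, since we have no bound for this function on any ray. Instead, we rescale its logarithm at suitably chosen radii, a device familiar from value distribution theory (cf.\ \cite{AB78}). In the limit we obtain a subharmonic function which is the modulus of a harmonic one. Conditions \eqref{1.6} and \eqref{1.7} allow us to make this limit even, and an inequality of Carleman type then gives a contradiction. Such an inequality is also the analytic core of de Branges' ordering theorem, but no Hilbert space of entire functions enters here.

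Section \ref{s2} contains the required facts on strings with measure coefficients. In Section \ref{s3} we interpret \eqref{1.6} and \eqref{1.7} in terms of the characteristic function and verify them. The uniqueness theorem is proved in Section \ref{s4}, and the isospectral strings are constructed in Section \ref{s5}. Two lemmas on subharmonic functions are placed in Appendix \ref{sA}.

As for notation, $\Pi=\{z\in\bbC\,|\,\Re z>0\}$ is the right half-plane, $d^2z$ is area measure, and $\log^+=\max(\log,0)$. We write $W^{1,2}$ and $W_0^{1,2}$ for the usual Sobolev spaces, on $(0,1)$ unless indicated otherwise. Zeros are always repeated according to their order. The constant $C$ may change from line to line, while $C_K$ depends only on a compact set $K\subset\Pi$.

\section{Damped Strings with Measure Coefficients}\label{s2}

By a \emph{string} we mean a pair $(M,A)$ of the following kind.

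\begin{hypothesis}\label{h2.1}
Let $M$ and $A$ be finite real Borel measures on $(0,1)$ such that $M\ge0$ and $A\ge-\gamma M$ for some $\gamma\ge0$.
\end{hypothesis}

Under \eqref{1.2}, the measures $M=\rho^2dx$ and $A=\alpha\,dx$ even satisfy $|A|\le\gamma M$ with $\gamma=\|\alpha/\rho^2\|_\infty$. Since $\gamma$ may be increased, any two strings admit a common $\gamma$. We shift the spectral parameter by writing $\lambda=\gamma+z$, so that
\begin{equation}\label{2.1}
P_z:=\lambda^2M+\lambda A=z^2M+zB+Q,
\end{equation}
where $B=A+2\gamma M\ge0$ and $Q=\gamma(A+\gamma M)\ge0$.

We consider continuous distributional solutions of $v''=P_zv$. Their derivatives have bounded variation, and $v'(0)$, $v'(1)$ denote one-sided limits. Let $\phi(z,\cdot)$, $\theta(z,\cdot)$, $\chi(z,\cdot)$ be the solutions with
\[
\phi(0)=0,\ \phi'(0)=1,\qquad\theta(0)=1,\ \theta'(0)=0,\qquad\chi(1)=0,\ \chi'(1)=-1.
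\]
Iteration of the Volterra equation gives
\begin{equation}\label{2.2}
\phi(z,x)=x+\sum_{n\ge1}\int_{0<x_1<\dots<x_n<x}x_1(x_2-x_1)\cdots(x-x_n)\,dP_z(x_1)\cdots dP_z(x_n).
\end{equation}
For $\theta$, the leading term $x$ and the factor $x_1$ are replaced by $1$. For $\chi$, one reflects the interval. In each case the $n$th term is bounded by $\|P_z\|^n/(n!)^2$, where $\|P_z\|\le C(1+|z|^2)$ is the total variation. Hence the three solutions are jointly continuous in $(z,x)$. As functions of $z$ they are entire, of exponential type, and real on $\bbR$.

The characteristic functions are
\[
\Delta(z)=\phi(z,1),\qquad\Delta_N(z)=\theta(z,1),
\]
and $\Sigma_D$, $\Sigma_N$ consist of their zeros, expressed in the variable $\lambda$. Since $\theta\phi'-\theta'\phi=1$, the functions $\phi(\cdot,x)$ and $\theta(\cdot,x)$ have no common zero, and
\begin{equation}\label{2.3}
\chi=\Delta\,\theta-\Delta_N\,\phi.
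\end{equation}
At $\lambda=0$ one has $\phi=x$ and $\theta=1$. If the measure $P$ in $v''=Pv$ depends differentiably on a parameter, then differentiating the equation and integrating against $\chi$ yields
\begin{equation}\label{2.4}
\dot\phi(1)=\int\phi\chi\,d\dot P,\qquad\dot\theta(1)=\int\theta\chi\,d\dot P.
\end{equation}

For $v\in W^{1,2}$ let $\gq_z[v]=\int|v'|^2dx+\int|v|^2dP_z$. By \eqref{2.1},
\begin{equation}\label{2.5}
\Re\big(z^{-1}\gq_z[v]\big)>0,\quad z\in\Pi,\ 0\ne v\in W_0^{1,2}.
\end{equation}

\begin{lemma}\label{l2.2}
Suppose Hypothesis \ref{h2.1} holds. Let $f$ be $\Delta$, or one of $\phi(\cdot,x)$, $\chi(\cdot,x)$ with $x\in(0,1)$. Then $f$ has nonnegative Taylor coefficients at $z=0$, $f(0)>0$, and $f$ has no zeros in $\Pi$.
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{2.1} and \eqref{2.2}. If $\phi(z,x)=0$ for some $x\in(0,1]$, then $v=\phi(z,\cdot)\mathbf 1_{[0,x]}$ is a nonzero element of $W_0^{1,2}$ with $\gq_z[v]=0$. By \eqref{2.5}, $z\notin\Pi$. The same argument applies to $\chi$.
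\end{proof}

The diagonal of the Dirichlet Green's function is
\[
G(z,x)=\phi(z,x)\chi(z,x)/\Delta(z),\quad z\in\Pi,\ x\in(0,1).
\]
Indeed, $k(t)=\phi(z,\min(x,t))\chi(z,\max(x,t))/\Delta(z)$ lies in $W_0^{1,2}$ and satisfies $-k''+P_zk=\delta_x$. Therefore $\gq_z[k]=\ol{G(z,x)}$, and for real $r>0$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{2.6}
G(r,x)=\max\big\{|v(x)|^2/\gq_r[v]\,\big|\,0\ne v\in W_0^{1,2}\big\}.
\end{equation}
Formula \eqref{2.6} remains valid, with the same proof, for any finite real measure in place of $P_r$ whose form is positive definite on $W_0^{1,2}$.

\begin{lemma}\label{l2.3}
Suppose Hypothesis \ref{h2.1} holds, and let $x\in(0,1)$ and $r>0$.\\
$(i)$ For $t\ge1$ one has $t^{-2}G(r,x)\le G(tr,x)\le G(r,x)\le1/4$.\\
$(ii)$ For compact $K\subset\Pi$ and $z\in K$ one has $C_K^{-1}\le|G(rz,x)|/G(r,x)\le C_K$.\\
$(iii)$ For $(M+B)$-a.e.\ $x$ there is $C(x)$ such that $G(r,x)\le C(x)r^{-1/2}$, $r\ge1$.\\
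$(iv)$ For $r\ge1$ one has $1\le\Delta_N(r)/\Delta(r)\le Cr^2$.
\end{lemma}

\begin{proof}
$(i)$ This follows from \eqref{2.6}, since $4|v(x)|^2\le\gq_r[v]\le\gq_{tr}[v]\le t^2\gq_r[v]$ for $v\in W_0^{1,2}$.

$(ii)$ By \eqref{2.5} applied to $k$, the function $z\mapsto G(r,x)/(zG(rz,x))$ maps $\Pi$ into $\Pi$. It fixes the point $1$, so the Schwarz lemma applies.

$(iii)$ Let $\nu=M+B$. By the differentiation theorem for measures, for $\nu$-a.e.\ $x$ there are $c,\ell_0>0$ such that $[x-\ell_0,x+\ell_0]\subset(0,1)$ and $\nu([x-\ell,x+\ell])\ge c\ell$ for $\ell\le\ell_0$. Let $v(x)=1$, $r\ge1$, and $\ell=\ell_0r^{-1/2}$. If $|v|\ge1/2$ on $[x-\ell,x+\ell]$, then $\gq_r[v]\ge cr\ell/4$, because $P_r\ge r\nu$. Otherwise $\gq_r[v]\ge\int|v'|^2dx\ge1/(4\ell)$. Now use \eqref{2.6}.

$(iv)$ The solution $v=\chi(r,\cdot)/\Delta(r)$ minimizes $\gq_r$ subject to $v(0)=1$, $v(1)=0$. By \eqref{2.3}, the minimum is $-v'(0)=\Delta_N(r)/\Delta(r)$. It lies between $1$ and $\gq_r[1-x]$.
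\end{proof}

\section{The First Trace Formula and the Attenuation of a String}\label{s3}

In this section we compare $\Delta(z)$ with $\Delta(-z)$. The first lemma is a quantitative form of a classical fact about Hermite--Biehler functions. We use Lindel\"of's theorem \cite[Theorem 2.10.1]{Bo54}: If $f$ is entire of exponential type, $f(0)\ne0$, and $z_j$ are its zeros, then $\#\{j\,|\,|z_j|\le r\}=O(r)$ and the sums $\sum_{|z_j|\le r}1/z_j$ are bounded.

\begin{lemma}\label{l3.1}
Let $f$ be as in Lemma \ref{l2.2}, with zeros $z_j$. Then $\sum_j|\Re(1/z_j)|<\infty$ and
\[
\sigma_f:=f'(0)/f(0)+\sum_j\Re(1/z_j)\ge0.
\]
Moreover, the functions
\begin{equation}\label{3.1}
\omega_f(z)=\log\bigg|\frac{f(z)}{f(-z)}\bigg|,\qquad a_f(r)=\sigma_fr+\sum_j\frac{r|\Re z_j|}{r^2+|z_j|^2}
\end{equation}
satisfy $\omega_f\ge0$ in $\Pi$ and, for $r>0$ and compact $K\subset\Pi$,
\begin{equation}\label{3.2}
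a_f(r)\le\omega_f(r),\qquad\int_K\omega_f(rz)\,d^2z\le C_K\,a_f(r).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Re z_j\le0$, Lindel\"of's theorem gives the absolute convergence. Put $\zeta_j=-\ol{z_j}$. Hadamard's factorization and $|f(-z)|=|f(-\ol z)|$ yield
\begin{equation}\label{3.3}
\omega_f(z)=2\sigma_f\Re z+\sum_jL(z,\zeta_j),\qquad L(z,\zeta)=\log\bigg|\frac{z+\ol\zeta}{z-\zeta}\bigg|.
\end{equation}
For $z\in\Pi$ and $\Re\zeta\ge0$, the identity $|z+\ol\zeta|^2-|z-\zeta|^2=4\Re z\Re\zeta$ shows that
\begin{equation}\label{3.4}
\frac{\Re z\,\Re\zeta}{|z|^2+|\zeta|^2}\le L(z,\zeta)\le\frac{2\Re z\,\Re\zeta}{|z-\zeta|^2}.
\end{equation}
Let $\mu$ be area measure on $K$ or length measure on $[1,2]$. Then
\begin{equation}\label{3.5}
\int L(z,\zeta)\,d\mu(z)\le C\frac{\Re\zeta}{1+|\zeta|^2},\quad\Re\zeta\ge0,
\end{equation}
with $C$ depending only on $\mu$. Indeed, for $\zeta$ outside a compact neighborhood of $\supp\mu$ in $\Pi$ this follows from \eqref{3.4}. Inside that neighborhood, the left-hand side is bounded and the right-hand side is bounded below.

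The Taylor coefficients of $f$ being nonnegative, $\omega_f(t)\ge0$ for $t>0$. We average this inequality over $t\in[r,2r]$ and use \eqref{3.5} together with $L(rz,\zeta)=L(z,\zeta/r)$. This gives
\[
0\le3\sigma_f+C\sum_j\frac{|\Re z_j|}{r^2+|z_j|^2}.
\]
Letting $r\to\infty$ proves $\sigma_f\ge0$. The remaining assertions follow from \eqref{3.3}--\eqref{3.5}.
\end{proof}

For $f=\Delta$ we drop the subscript and call $a$ the \emph{attenuation} of the string. We also abbreviate $S(r)=\sum_{\lambda_j\in\Sigma_D,\,|\lambda_j|\le r}|\Re\lambda_j|$.

\begin{hypothesis}\label{h3.2}
In addition to Hypothesis \ref{h2.1}, suppose that the trace formula \eqref{1.6} holds and that $S(r)=o(r\log r)$ as $r\to\infty$.
\end{hypothesis}

\begin{lemma}\label{l3.3}
Suppose Hypothesis \ref{h2.1} holds.\\
$(i)$ The series in \eqref{1.6} converges absolutely, and \eqref{1.6} holds if and only if $\sigma=0$. In this case $\Delta$ is determined by $\Sigma_D$ through
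\begin{equation}\label{3.6}
\Delta(\lambda-\gamma)=\lim_{r\to\infty}\prod_{|\lambda_j|\le r}(1-\lambda/\lambda_j).
\end{equation}
$(ii)$ Hypothesis \ref{h3.2} implies $a(r)=o(\log r)$ as $r\to\infty$.\\
$(iii)$ If $\omega(r)=O(1)$, respectively, $\omega(r)=O(\log r)$, as $r\to\infty$, then \eqref{1.6} holds and $S(r)=O(r)$, respectively, $S(r)=O(r\log r)$.
\end{lemma}

\begin{proof}
$(i)$ Absolute convergence follows from $1/\lambda_j-1/z_j=O(|z_j|^{-2})$. By \eqref{2.2}, $\Delta(\lambda-\gamma)=1+\lambda\int x(1-x)\,dA+O(\lambda^2)$ near $\lambda=0$, and $\Sigma_D$ is invariant under conjugation. Hence Hadamard's theorem gives \eqref{3.6} with an additional factor $e^{\sigma'\lambda}$, where
\[
\sigma'=\int x(1-x)\,dA(x)+\sum_j\Re(1/\lambda_j).
\]
Taking the logarithmic derivative at $\lambda=\gamma$ shows that $\sigma'=\sigma$.

For the other two parts let $S_\gamma(r)=\sum_{|z_j|\le r}|\Re z_j|$. There are $O(r)$ zeros with $|z_j|\le r$, so $S_\gamma(r)\le S(r+\gamma)+O(r)$ and $S(r)\le S_\gamma(r+\gamma)+O(r)$.

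$(ii)$ Here $\sigma=0$, and for every $\varepsilon>0$ we have $S_\gamma(t)\le\varepsilon t\log(2+t)+C_\varepsilon t$. Thus
\[
a(r)=\int_0^\infty\frac{2rt}{(r^2+t^2)^2}S_\gamma(t)\,dt\le C\varepsilon\log r+C\,C_\varepsilon,\quad r\ge2.
\]

$(iii)$ By \eqref{3.1} and \eqref{3.2}, $\sigma r+S_\gamma(r)/(2r)\le a(r)\le\omega(r)$.
\end{proof}

We now verify Hypothesis \ref{h3.2} in terms of the coefficients.

\begin{theorem}\label{t3.4}
In addition to Hypothesis \ref{h2.1}, suppose that $A\le\gamma M+A_1$, where one of the following holds:\\
$(a)$ $A_1=0$.\\
$(b)$ $M\ge\rho_0^2\,dx$ for some $\rho_0>0$, and $A_1\ge0$ is a finite measure with $A_1(\{x\})<2\rho_0$ for all $x$.\\
Then $\omega(r)=O(1)$ as $r\to\infty$. In particular, Hypothesis \ref{h3.2} holds.
\end{theorem}

\begin{proof}
Let $\Delta_0$, $G_0$, and $\gp_r[v]=\int|v'|^2dx+r^2\int|v|^2dM$ be the characteristic function, Green's function, and form of the undamped string $(M,0)$, taken with $\gamma=0$. We claim that for some $\kappa<1$ and all large $r$,
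\begin{equation}\label{3.7}
r\int|v|^2dB\le\kappa\,\gp_r[v],\quad v\in W_0^{1,2},\qquad\text{and}\qquad r\int G_0(r,x)\,dB(x)\le C.
\end{equation}
Since $B\le3\gamma M+A_1$, we may treat $M$ and $A_1$ separately.

First, $r\int|v|^2dM\le r^{-1}\gp_r[v]$. The function $\Delta_0$ is even, so by Lemma \ref{l2.2} its zeros have the form $\pm i\mu_j$ with $\mu_j>0$. By \eqref{2.4} and Lindel\"of's theorem,
\[
2r\int G_0(r,x)\,dM(x)=\frac{\Delta_0'(r)}{\Delta_0(r)}=\sum_j\frac{2r}{r^2+\mu_j^2}=O(1).
\]

In case $(b)$ we use the inequality
\begin{equation}\label{3.8}
\|v\|_\infty^2\le\|v\|_2\|v'\|_2\le\frac1{2\rho_0r}\int\big(|v'|^2+\rho_0^2r^2|v|^2\big)dx,\quad v\in W_0^{1,2}.
\end{equation}
It gives $rG_0(r,x)\le1/(2\rho_0)$, and hence the second bound in \eqref{3.7}. As $A_1$ is finite, we can choose $b<2\rho_0$ larger than all its atoms. Cover $[0,1]$ by finitely many open intervals of $A_1$-measure at most $b$, and take smooth real functions $\eta_k$ supported in them with $\sum_k\eta_k^2=1$ on $[0,1]$. Applying \eqref{3.8} to each $\eta_kv$, we get
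\[
r\int|v|^2dA_1\le\frac b{2\rho_0}\int\Big(|v'|^2+\Big(\rho_0^2r^2+\sum_k(\eta_k')^2\Big)|v|^2\Big)dx\le\frac b{2\rho_0}\big(1+Cr^{-2}\big)\gp_r[v].
\]
This proves \eqref{3.7}.

The measures $r^2M+trB+Q$, $-1\le t\le1$, join $P_{-r}$ to $P_r$. By \eqref{3.7}, their forms are bounded below by $(1-\kappa)\gp_r$. So the corresponding values $\phi(1)$ do not vanish, and by \eqref{2.6} their diagonal Green's functions are at most $G_0(r,x)/(1-\kappa)$. Integrating \eqref{2.4} with respect to $t$ yields
\[
\omega(r)\le\frac{2r}{1-\kappa}\int G_0(r,x)\,dB(x)=O(1).
\]
Lemma \ref{l3.3}\,$(iii)$ completes the proof.
\end{proof}

\section{A Uniqueness Theorem for the Damped String}\label{s4}

We come to the main result. Objects belonging to the second string carry a tilde.

\begin{theorem}\label{t4.1}
Suppose the strings $(M,A)$ and $(\wti M,\wti A)$ satisfy Hypothesis \ref{h3.2}. If $\Sigma_D=\wti\Sigma_D$ and $\Sigma_N=\wti\Sigma_N$, counting multiplicities, then $M=\wti M$ and $A=\wti A$.
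\end{theorem}

\begin{proof}
We use the same $\gamma$ for both strings. By \eqref{3.6}, $\Delta=\wti\Delta$. The functions $\Delta_N$ and $\wti\Delta_N$ have the same zeros and equal $1$ at $\lambda=0$, so their quotient is $e^{b\lambda}$ with $b\in\bbR$. Lemma \ref{l2.3}\,$(iv)$ forces $b=0$. Thus $\Delta_N=\wti\Delta_N$.

\smallskip
\emph{Step 1: An entire function linking the two strings.}
Fix $x\in(0,1)$ for which the bound in Lemma \ref{l2.3}\,$(iii)$ holds. For $y\in[0,1]$ put
\begin{equation}\label{4.1}
F(z,y)=\phi(z,x)\wti\theta(z,y)-\theta(z,x)\wti\phi(z,y).
\end{equation}
This function is jointly continuous, it is entire of exponential type in $z$, and $F(-\gamma,y)=x-y$. Our aim is to show that $F(\cdot,x)\equiv0$. Since the characteristic functions agree, \eqref{2.3} gives
\begin{equation}\label{4.2}
F(z,y)=\frac{\phi(z,x)\wti\chi(z,y)}{\Delta(z)}-\frac{\chi(z,x)\wti\phi(z,y)}{\Delta(z)}.
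\end{equation}
For $z\in\Pi$ and $y\in(0,1)$ define
\[
g(z,y)=\big|G(z,x)\wti G(z,y)\big|^{1/2},\qquad h(z,y)=\frac12\log\bigg|\frac{\phi(z,x)\wti\chi(z,y)}{\chi(z,x)\wti\phi(z,y)}\bigg|.
\]
By Lemma \ref{l2.2}, $h(\cdot,y)$ is harmonic in $\Pi$, and $h(\ol z,y)=h(z,y)$. The two terms in \eqref{4.2} have moduli $ge^h$ and $ge^{-h}$. By Lemma \ref{l3.1}, replacing $z\in\Pi$ by $-z$ does not increase the modulus of any of the four factors in the numerators. Therefore
\[
g\big(e^{|h|}-1\big)\le|F(z,y)|\le2ge^{|h|},\qquad|F(-z,y)|\le2ge^{|h|+\omega(z)},
\]
where $g$ and $h$ are evaluated at $(z,y)$. Combining this with Lemma \ref{l2.3}\,$(ii)$, we obtain for compact $K\subset\Pi$, $z\in K$, $r>0$, and $y\in(0,1)$,
\begin{align}
&\bigg|\log^+\frac{|F(rz,y)|}{g(r,y)}-|h(rz,y)|\bigg|\le C_K,\label{4.3}\\
&\log^+\frac{|F(-rz,y)|}{g(r,y)}\le|h(rz,y)|+\omega(rz)+C_K.\label{4.4}
\end{align}
The constants do not depend on $r$ or $y$.

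\smallskip
\emph{Step 2: Choice of points and radii.}
Suppose that $F(\cdot,x)\not\equiv0$. Then $F(\cdot,y)\not\equiv0$ for every $y\in[0,1]$. By compactness, $\max_{|z|=\gamma+1}|F(z,y)|$ has a positive lower bound independent of $y$. By the choice of $x$ and Lemma \ref{l2.3}\,$(i)$, $g(r,y)\le Cr^{-1/4}$ for $r\ge1$, uniformly in $y$. Hence
\begin{equation}\label{4.5}
N(r,y):=\log\frac{\max_{|z|=r}|F(z,y)|}{g(r,y)}\ge\frac15\log r,\quad r\ge r_0,\ y\in(0,1),
\end{equation}
for some $r_0>1$. For fixed $y$, the function $N(\cdot,y)$ is continuous. It is $O(r)$ as $r\to\infty$, because $F$ is of exponential type and $g(r,y)\ge r^{-2}g(1,y)$ for $r\ge1$.

Let $n\ge r_0$ be an integer. Since $\wti\phi(n,0)=\wti\chi(n,1)=0$ and $\wti\phi(n,1)=\wti\chi(n,0)=\Delta(n)>0$, the function $h(n,y)$ tends to $+\infty$ as $y\downarrow0$ and to $-\infty$ as $y\uparrow1$. Choose $y_n\in(0,1)$ with $h(n,y_n)=0$. Next, choose $r_n\ge n$ maximizing $r^{-3/2}N(r,y_n)$ over $r\in[n,\infty)$, and put
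\[
k_n=N(r_n,y_n)\ge\tfrac15\log r_n,\qquad t_n=n/r_n\in(0,1].
\]

\smallskip
\emph{Step 3: Passage to the limit.}
Consider
\[
H_n(z)=\frac1{k_n}\log^+\frac{|F(r_nz,y_n)|}{g(r_n,y_n)},\ \ z\in\bbC,\qquad U_n(z)=\frac{h(r_nz,y_n)}{k_n},\ \ z\in\Pi.
\]
The functions $H_n\ge0$ are subharmonic, with $\max_{|z|=1}H_n(z)=1$. The functions $U_n$ are harmonic, with $U_n(\ol z)=U_n(z)$ and $U_n(t_n)=0$. For $t\ge t_n$, the choice of $r_n$ gives $N(tr_n,y_n)\le k_nt^{3/2}$, while Lemma \ref{l2.3}\,$(i)$ gives $g(tr_n,y_n)\le\max(1,t^{-2})g(r_n,y_n)$. Thus
\begin{equation}\label{4.6}
H_n(z)\le|z|^{3/2}+2k_n^{-1}\log^+(1/|z|),\quad|z|\ge t_n.
\end{equation}
By \eqref{4.6} and the maximum principle, the $H_n$ are locally uniformly bounded. By \eqref{4.3}, so are the $U_n$.

We pass to a subsequence along which $t_n\to t_*\in[0,1]$, $U_n\to U$ locally uniformly in $\Pi$, and, by Lemma \ref{lA.1}, $H_n\to H$ in $L^1_{\rm loc}(\bbC)$. The limit $H\ge0$ is subharmonic, and
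\begin{equation}\label{4.7}
\sup_{|z|=1}H(z)\ge1,\qquad H(z)\le|z|^{3/2}\ \text{ for }|z|>t_*.
\end{equation}
Since $k_n\to\infty$, \eqref{4.3} gives $H=|U|$ a.e.\ in $\Pi$. By \eqref{3.2} and Lemma \ref{l3.3}\,$(ii)$,
\[
\frac1{k_n}\int_K\omega(r_nz)\,d^2z\le5C_K\frac{a(r_n)}{\log r_n}\longrightarrow0.
\]
Hence \eqref{4.4} gives $H(-z)\le|U(z)|$ for a.e.\ $z\in\Pi$. As $H$ does not vanish a.e., it follows that $U\not\equiv0$.

The function $\max(H(z),H(-z))$ is even and subharmonic. It equals $|U|$ a.e.\ in $\Pi$ and is bounded by $\max(1,|z|^{3/2})$. By Lemma \ref{lA.2}, $U$ does not change sign. Consequently, $|U|$ is a strictly positive harmonic function in $\Pi$.

If $t_*>0$, then $U(t_*)=\lim_nU_n(t_n)=0$, which is impossible. If $t_*=0$, then \eqref{4.7} gives $|U(t)|\le t^{3/2}$ for all $t>0$. This is also impossible, since Harnack's inequality in $\Pi$ gives $|U(t)|\ge t|U(1)|$ for $0<t<1$. We conclude that $F(\cdot,x)\equiv0$.

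\smallskip
\emph{Step 4: Identification of the coefficients.}
We now have $\phi\wti\theta=\theta\wti\phi$ at the point $x$. Since neither pair $(\phi,\theta)$, $(\wti\phi,\wti\theta)$ has a common zero, $\phi(\cdot,x)$ and $\wti\phi(\cdot,x)$ have the same zeros. Both equal $x$ at $\lambda=0$, so $\phi=e^{b\lambda}\wti\phi$ and $\theta=e^{b\lambda}\wti\theta$ at $x$, for some $b\in\bbR$. By \eqref{2.3}, $G(z,x)=e^{2b\lambda}\wti G(z,x)$, and Lemma \ref{l2.3}\,$(i)$ forces $b=0$.

Thus the closed set $X=\{x\in[0,1]\,|\,\phi(\cdot,x)=\wti\phi(\cdot,x)\}$ contains $(M+B)$-a.e.\ point, and hence $\supp(M+B)$. By symmetry it contains $\supp(\wti M+\wti B)$. It also contains $0$ and $1$. On any component of $[0,1]\setminus X$, the functions $\phi(z,\cdot)$ and $\wti\phi(z,\cdot)$ would be affine with the same boundary values. Hence $X=[0,1]$. Taking second derivatives gives $\phi P_z=\phi\wti P_z$. For $z>0$ we have $\phi>0$ on $(0,1)$, so $\lambda^2M+\lambda A=\lambda^2\wti M+\lambda\wti A$ for all $\lambda>\gamma$.
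\end{proof}

Theorems \ref{t3.4} and \ref{t4.1} together give the following.

\begin{corollary}\label{c4.2}
Two strings which satisfy the assumptions of Theorem \ref{t3.4} and have the same spectra $\Sigma_D$ and $\Sigma_N$ coincide. In particular, within the class \eqref{1.2}, these spectra determine $\rho$ and $\alpha$ a.e.
\end{corollary}

We return to the trace formulas. The traces $t_{{\rm bc},2m}$ are defined in \cite[(1.13)]{GH11} as Taylor coefficients. Writing the trace there as the integral of the diagonal of the Green's function $G_{\rm bc}$ of \eqref{1.3}, this definition reads
\begin{equation}\label{4.8}
\sum_{m=0}^\infty t_{{\rm bc},2m}\zeta^{2m}=\Re\int_0^1\big(2\lambda\rho(x)^2+\alpha(x)\big)G_{\rm bc}(\lambda,x)\,dx\,\bigg|_{\lambda=-i\zeta}
\end{equation}
for small real $\zeta$. The boundary conditions of $\Sigma_D$ and $\Sigma_N$ carry the labels ${\rm bc}=\min$ and ${\rm bc}=1$ in \cite{GH11}.

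\begin{corollary}\label{c4.3}
Among all pairs $(\rho,\alpha)$ satisfying \eqref{1.2}, with $\alpha\ge0$ not a.e.\ zero, the sequences $\{t_{\min,2m}\}_{m\in\bbN_0}$ and $\{t_{1,2m}\}_{m\in\bbN_0}$ determine $\rho$ and $\alpha$ a.e.
\end{corollary}

\begin{proof}
We may take $\gamma=0$, so that $z=\lambda$. By \eqref{2.4}, the integral in \eqref{4.8} equals $f'(\lambda)/f(\lambda)$, where $f=\Delta$ or $f=\Delta_N$. Thus the traces determine the meromorphic function
\begin{equation}\label{4.9}
(f'/f)(\lambda)+(f'/f)(-\lambda).
\end{equation}
Recall that $f(0)=1$. An eigenfunction $v$ with eigenvalue $\lambda\ne0$, $\Re\lambda\ge0$, would satisfy $0=\Re(\lambda^{-1}\gq_\lambda[v])\ge\int\alpha|v|^2dx$. This is impossible, since $v$ has only finitely many zeros. So all zeros of $f$ lie in the open left half-plane. They are exactly the poles of \eqref{4.9} in that half-plane, and their orders are the residues. Now apply Corollary \ref{c4.2}.
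\end{proof}

\begin{remark}\label{r4.4}
$(i)$ The two spectra are the poles and zeros of the Weyl function $\Delta_N/\Delta$. Hence the Weyl function also determines the string under Hypothesis \ref{h3.2}.\\
$(ii)$ Corollary \ref{c4.2} imposes no condition on $M$ when $|A|\le\gamma M$. The mass may be singular continuous, or have gaps and a dense set of atoms in its support. The damping may change sign, and the eigenvalues may be multiple.\\
$(iii)$ Our results concern uniqueness. We do not characterize the pairs of sequences which occur as spectra.
\end{remark}

\section{Isospectral Damped Strings}\label{s5}

This section shows that both parts of Hypothesis \ref{h3.2} are needed. All dampings below are nonnegative, so we take $\gamma=0$ and $z=\lambda$. The first example comes from the ladder operators of the harmonic oscillator.

\begin{theorem}\label{t5.1}
The two strings \eqref{1.8} have the same characteristic functions $\Delta$ and $\Delta_N$. Both satisfy the trace formula \eqref{1.6}, and $S(r)=O(r\log r)$.
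\end{theorem}

\begin{proof}
The solution $\chi$ of the first string satisfies $\chi''=(\lambda^2x^2+4\lambda)\chi$. Put $w=(\lambda x^2+\frac32)\chi-x\chi'$. Direct differentiation gives
\[
w'=\big(\lambda x^2+\tfrac12\big)\chi'-\big(\lambda^2x^3+2\lambda x\big)\chi,\qquad w''=\lambda^2x^2w.
\]
In particular, $w(1)=1$ and $w'(1)=-\lambda-\frac12$. Define
\[
v(x)=\begin{cases}\frac23w(3x),&0\le x\le1/3,\\ 1-x,&1/3\le x\le1.\end{cases}
\]
Then $v$ is continuous and $v''=81\lambda^2x^2v$ on $(0,1/3)$. At $x=1/3$ its derivative jumps by $2\lambda=3\lambda v(1/3)$. Hence $v=\wti\chi$. Since $v(0)=\chi(0)$ and $v'(0)=\chi'(0)$, \eqref{2.3} gives $\wti\Delta=\Delta$ and $\wti\Delta_N=\Delta_N$.

For the first string, $\phi(\lambda,x)=xe^{-\lambda x^2/2}\,{}_1F_1(\frac74;\frac32;\lambda x^2)$. The asymptotics of Kummer's function \cite[Sects.\ 13.2, 13.7]{NIST} give
\[
\Delta(r)\sim c_+e^{r/2}r^{1/4},\qquad\Delta(-r)\sim c_-e^{r/2}r^{-7/4},\quad r\to\infty,
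\]
with $c_\pm\ne0$. Thus $\omega(r)=2\log r+O(1)$ for both strings, and Lemma \ref{l3.3}\,$(iii)$ applies.
\end{proof}

The second construction uses an explicit exponential solution, in the spirit of the damping of Castro and Cox \cite{CC01}.

\begin{theorem}\label{t5.2}
Each of the following classes contains an infinite-dimensional family of distinct strings with the same $\Delta$ and $\Delta_N$:\\
$(i)$ Strings with $\rho^2,\alpha\in C^\infty([0,1])$, $\alpha>0$, and $\rho$ vanishing only at $x=1/2$.\\
$(ii)$ Strings with $M=\rho^2dx$, $1\le\rho\in L^\infty$, and $A=\alpha\,dx+2\delta_{1/2}$, $0<\alpha\in L^\infty$, for which $S(r)=O(r)$.
\end{theorem}

\begin{proof}
Let $s$ be convex and Lipschitz on $[0,1]$, and put $M=(s')^2dx$, $A=s''$. Then $e^{\lambda s}$ solves $v''=(\lambda^2M+\lambda A)v$. Reduction of order gives
\begin{equation}\label{5.1}
\Delta(\lambda)=e^{\lambda(s(0)+s(1))}\int_0^1e^{-2\lambda s(x)}dx,\qquad\Delta_N(\lambda)=e^{\lambda(s(1)-s(0))}-\lambda s'(0)\Delta(\lambda).
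\end{equation}
These functions depend only on $s(0)$, $s(1)$, $s'(0)$, and the lengths of the sublevel sets of $s$.

Take $s_0(x)=(x-\frac12)^2$ in case $(i)$ and $s_0(x)=|x-\frac12|+(x-\frac12)^2$ in case $(ii)$. Let $f\in C_0^\infty((0,s_0(0)))$ be real and small in $C^2$. Then $\Phi(x)=x+f(s_0(x))$ is a smooth diffeomorphism of $[0,1]$ which is the identity near $0$, $\frac12$, and $1$. The function $s=s_0\circ\Phi^{-1}$ agrees with $s_0$ near these points and is $C^2$-close to it on each half of $[0,1]$. So $s$ is convex, and its coefficients are as described in $(i)$ or $(ii)$. The interval $\{s\le t\}$ is the translate of $\{s_0\le t\}$ by $f(t)$. Hence \eqref{5.1} does not depend on $f$. Different $f$ give different $s$, and therefore different $A=s''$.

In case $(ii)$, the integral in \eqref{5.1} equals $2\int_0^{3/4}e^{-2\lambda t}(1+4t)^{-1/2}dt$. After one integration by parts, the boundary term at $t=3/4$ dominates as $\Re\lambda\to-\infty$, uniformly in the imaginary part of $\lambda$. Thus $\Sigma_D$ lies in a vertical strip, and $S(r)=O(r)$.
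\end{proof}

\begin{remark}\label{r5.3}
By Theorem \ref{t5.2}\,$(i)$, uniqueness in \eqref{1.5} can fail if $\rho$ is allowed to vanish at a single point. By Theorem \ref{t5.2}\,$(ii)$, the trace formula cannot be removed from Theorem \ref{t4.1}, and a single point damper of strength exactly $2\rho_0$ invalidates both Theorem \ref{t3.4} and Corollary \ref{c4.2}. Theorem \ref{t5.1} shows that $r\log r$ is the correct order in \eqref{1.7}. We have not determined the optimal constant in front of it.
\end{remark}

\appendix
\section{Two Lemmas on Subharmonic Functions}\label{sA}

The first lemma is a special case of a standard compactness theorem.

\begin{lemma}[{\cite[Theorem 4.1.9]{Ho90}}]\label{lA.1}
Let $H_n\ge0$ be subharmonic in $\bbC$ and locally uniformly bounded. Then a subsequence converges in $L^1_{\rm loc}(\bbC)$ to a subharmonic function $H$. Along it, $\limsup_n\sup_EH_n\le\sup_EH$ for every compact set $E\subset\bbC$.
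\end{lemma}

The second is a Liouville theorem. Its proof adapts Carleman's differential inequality, in the form used by Alt, Caffarelli, and Friedman \cite{ACF84}.

\begin{lemma}\label{lA.2}
Let $U$ be real-valued and harmonic in $\Pi$, with $U(\ol z)=U(z)$. Suppose there is a subharmonic function $H$ on $\bbC$ such that $H(-z)=H(z)$, $H=|U|$ a.e.\ in $\Pi$, and $H(z)\le C(1+|z|)^\beta$ for some $\beta\in[0,2)$. Then $U\ge0$ or $U\le0$ in $\Pi$.
\end{lemma}

\begin{proof}
Let $D_r=\{z\in\bbC\,|\,|z|<r\}$. As $H$ is nonnegative, locally bounded, and subharmonic, mollification and Caccioppoli's inequality give $H\in W^{1,2}_{\rm loc}(\bbC)$ and
\begin{equation}\label{A.1}
\int_{D_r}|\nabla H|^2d^2z\le C\sup_{D_{2r}}H^2\le Cr^{2\beta},\quad r\ge1.
\end{equation}
Since $|\nabla U|=|\nabla H|$ a.e.\ in $\Pi$, we have $U\in W^{1,2}(D_r\cap\Pi)$ for every $r$. Extend $U$ by the reflection $U(-\ol z)=U(z)$. Then $U\in W^{1,2}_{\rm loc}(\bbC)$, $U(-z)=U(z)$, and $|U|=H$ a.e.\ in $\bbC$.

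Put $w_\pm=\max(\pm U,0)$ and $E_\pm(r)=\int_{D_r}|\nabla w_\pm|^2d^2z$. Let $\eta\ge0$ be Lipschitz with compact support. Subharmonicity gives $\int\nabla H\cdot\nabla(\eta w_\pm)\,d^2z\le0$. Here $\nabla H=\nabla w_\pm$ a.e.\ on $\{w_\pm>0\}$, and $\nabla(\eta w_\pm)=0$ a.e.\ elsewhere. Taking radial $\eta$ which approximate $\mathbf 1_{D_r}$, we obtain in polar coordinates
\begin{equation}\label{A.2}
E_\pm(r)\le r\int_0^{2\pi}w_\pm\,\partial_rw_\pm\,d\vartheta\quad\text{for a.e.\ }r>0.
\end{equation}

Suppose that $U$ changes sign. Then $E_\pm(r)>0$ for all large $r$. For a.e.\ such $r$, the functions $\vartheta\mapsto w_\pm(re^{i\vartheta})$ are $\pi$-periodic and locally in $W^{1,2}$, and by \eqref{A.2} neither vanishes identically. They are positive on disjoint sets, whose measures $\ell_\pm$ per period satisfy $\ell_++\ell_-\le\pi$. Wirtinger's inequality on each interval of positivity gives $\int(\partial_\vartheta w_\pm)^2d\vartheta\ge(\pi/\ell_\pm)^2\int w_\pm^2\,d\vartheta$. Hence, by \eqref{A.2},
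\[
E_\pm'(r)\ge r\int_0^{2\pi}\Big((\partial_rw_\pm)^2+\frac{\pi^2}{\ell_\pm^2r^2}w_\pm^2\Big)d\vartheta\ge\frac{2\pi}{\ell_\pm}\int_0^{2\pi}w_\pm|\partial_rw_\pm|\,d\vartheta\ge\frac{2\pi}{\ell_\pm r}E_\pm(r).
\]
Since $1/\ell_++1/\ell_-\ge4/\pi$, we get $(\log(E_+E_-))'\ge8/r$. Thus $E_+(r)E_-(r)\ge cr^8$ for some $c>0$ and all large $r$. But \eqref{A.1} gives $E_+(r)E_-(r)\le Cr^{4\beta}$, which contradicts $\beta<2$.
\end{proof}

\end{document}
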